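\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\DeclareMathOperator{\FMR}{FMR}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Zh}{\widehat{\mathbf Z}}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\begin{center}
{\LARGE Oracle inequalities for clustering and abstention\\[2mm]
in arbitrary Gaussian mixtures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guarantees for clustering a Gaussian mixture usually require separated components, or involve constants that depend on the unknown parameter. We show that neither is needed. Given $n$ unlabeled points from any mixture of $Q$ Gaussians in $\R^d$, a single procedure has clustering risk at most $C(R^*+Qd^2\log n/n)$, where $R^*$ is the Bayes risk and $C$ is a universal constant. The weights, means and covariances are arbitrary, and $Q$ is unknown. The constant cannot be one, and the remainder is optimal up to the logarithm. When $R^*$ is large, the items whose posterior probability exceeds $1-t$ can still be labeled with error $O(t^{1/7})$, from a sample of size nearly linear in $Qd^2$, and some loss in the exponent is unavoidable. In contrast, no procedure that controls the false membership rate (FMR) uniformly can mimic the oracle's selection. A labeled sample whose size does not depend on $d$ suffices to control the FMR and select nearly all the confident items. The proofs rest on a stability inequality for Bayes partitions that is free of $Q$ and $d$.
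\end{abstract}

{\bf Keywords.} Bayes risk, clustering, false membership rate, localization lemma, mixture models, oracle inequality.

\section{Introduction}

\subsection{Background}

In a mixture model, an oracle who knows the parameter gives each item its most probable label. If too many of these labels are wrong, the oracle keeps only the items whose posterior probability is close to one. \citet{MRRS} formalized this through the false membership rate (FMR), the expected fraction of wrong labels among those that are kept. They proved that a plug-in rule mimics the oracle as soon as the parameter is estimated accurately.

This condition is demanding. The parameter of a Gaussian mixture may require a number of observations exponential in the number $Q$ of components \citep{MV}. With identity covariances it still requires superpolynomially many, in the worst case, when the separation is $o(\sqrt{\log Q})$ \citep{RV}. The density is much easier to learn: about $Qd^2$ observations always suffice \citep{Ash}. But very different mixtures can have almost the same density, so it is not clear what a density estimate says about the labels. \citet{MRRS} conclude by asking whether a guarantee can hold over all configurations while being optimal in the favorable ones, and whether labeled data would help.

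\subsection{Aim and approach}

We study how closely the oracle can be followed \emph{uniformly over all Gaussian mixtures}. Our main finding is that mixtures with nearly the same density cannot give conflicting labels with confidence, whatever $Q$ and $d$. Consequently the labels of which the oracle is sure can be learned without estimating the parameter.

The reason is geometric. The log-ratio of two Gaussian densities is a quadratic polynomial. If a true cluster is shared among many fitted components, it is covered by thin slabs on which these polynomials nearly vanish. Each slab is flanked by a wider band, in which either the densities disagree or one of the mixtures is ambiguous. On a line, the bands can be chosen to overlap at most twice, which removes the dependence on $Q$. A localization argument then removes the dependence on $d$.

\subsection{Presentation of the results}

\begin{itemize}
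\item The Bayes partitions of two Gaussian mixtures differ by at most a universal constant times the sum of their Bayes risks and their squared Hellinger distance. We also find the sharp form of this statement on the region where both are confident (Theorem~\ref{th:stab}).
\item Every Gaussian mixture can be clustered with risk $C(R^*+Qd^2\log n/n)$. The procedure is not told $Q$, and it tolerates a fraction of adversarial outliers that does not depend on $Q$ or on the weights (Theorem~\ref{th:global}). A related bound holds for the classification likelihood (Corollary~\ref{cor:cl}).
\item If the mixture as a whole cannot be clustered, its confident part still can. We construct disjoint candidate clusters such that some of them reproduce the oracle's confident labels (Theorem~\ref{th:local}).
\item Lower bounds show that both oracle inequalities must incur losses of this type. They also show that uniform FMR control is incompatible with the oracle's selection rate, as \citet{MRRS} suspected (Theorem~\ref{th:lower}).
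\item A number of labeled items nearly linear in $Q$, and independent of $d$, identifies the right candidates and gives finite-sample FMR control (Corollary~\ref{cor:semi}).
\end{itemize}
These results concern sample size. Our two main procedures are not computationally efficient.

\subsection{Relation to previous work}

\paragraph{Clustering under separation}
Sharp error exponents are known for separated mixtures under conditions on the cluster sizes and covariances \citep{LZ,GV,CZ}. For identity covariances, polynomial time is achievable close to the separation $\sqrt{\log Q}$ \citep{LL}. For arbitrary covariances, \citet{BDHKKK} assume that every pairwise overlap is below a threshold that decreases with $Q$. A small Bayes risk implies none of these conditions, since it is an average over the population. To our knowledge, no previous bound compares the clustering risk with the Bayes risk over all Gaussian mixtures, up to a constant free of $Q$.

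\paragraph{Stability of mixtures}
The closest result to Theorem~\ref{th:stab} is that of \citet{ZM}. They show that two spherical mixtures that are close in total variation have close parameters. They need a separation that grows with $1/\pi_{\min}$, and a distance smaller than the minimal weight $\pi_{\min}$. The robust identifiability theorems of \citet{LM} and \citet{BDJKKV} cover general covariances, with exponents depending on $Q$. The inverse bounds of \citet{HN} and \citet{NLRH} depend on the parameter, or on its separation and smallest weight. Our conclusion concerns the partition rather than every component, and this is what makes a universal constant possible.

\paragraph{Borrowed tools}
Combining the localization lemma of \citet{LS} with the Remez inequality is a known way to study a single polynomial \citep{CW,NSV}. Our Lemma~\ref{lem:key} treats arbitrarily many at once. Algorithm~\ref{al:global} is a penalized minimum distance estimator in the spirit of \citet{Yat}. Corollary~\ref{cor:cl} uses the argument of \citet{BC}. Using labels only to name regions learned without them goes back to \citet{CC}, see also \citet{Dan}. Our calibration step is of the kind used by \citet{GE}.

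\subsection{Organization of the paper}

Sections~\ref{sec:setting} and~\ref{sec:methods} define the criteria and the procedures. Section~\ref{sec:theory} states the results, and Section~\ref{sec:disc} discusses what remains open. The appendices contain the proofs, followed by the statements of the classical results they use.

\section{Setting}\label{sec:setting}

\subsection{Model}

A parameter $\theta$ is a finite list of \emph{components} $a_q=\pi_q\varphi_q$, $1\le q\le|\theta|$. The $\pi_q$ are positive and sum to one, and the $\varphi_q$ are nondegenerate Gaussian densities on $\R^d$, not necessarily distinct. Under $P_\theta$, the pair $(X,Z)$ has density $(x,q)\mapsto a_q(x)$. Let $\Theta$ be the set of all parameters and $\Theta_Q=\{\theta:|\theta|\le Q\}$.

The pairs $(X_i,Z_i)$, $1\le i\le n$, are i.i.d.\ with law $P_{\theta^*}$, where $n\ge3$. Only $\mathbf X=(X_1,\dots,X_n)$ is observed. In an expression $P_\theta(\cdot)$, the pair $(X,Z)$ is a new draw and everything computed from the sample is held fixed.

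\subsection{Procedure and criteria}

A procedure computes from $\mathbf X$ labels $\Zh\in\N^n$ and a selection $S\subset\{1,\dots,n\}$. Throughout, $\sigma$ is a permutation of $\N=\{1,2,\dots\}$. For $V\subset\R^d$, put
\begin{align*}
R_\theta(\Zh;V)&=\E_\theta\min_\sigma\E_\theta\Big[\frac1n\sum_{i=1}^n\ind\{X_i\in V,\ \sigma(\hat Z_i)\ne Z_i\}\,\Big|\,\mathbf X\Big],\\
\FMR_\theta(\Zh,S)&=\E_\theta\min_\sigma\E_\theta\Big[\frac{\sum_{i\in S}\ind\{\sigma(\hat Z_i)\ne Z_i\}}{\max(|S|,1)}\,\Big|\,\mathbf X\Big].
\end{align*}
The clustering risk is $R_\theta(\Zh)=R_\theta(\Zh;\R^d)$. This risk and the FMR are those of \citet{MRRS}.

\subsection{Notation}

Let $f_\theta=\sum_qa_q$ and $M_\theta=\max_qa_q$, and let $h_\theta(x)$ be the smallest index attaining the maximum. Define
\[
T(x,\theta)=1-\frac{M_\theta(x)}{f_\theta(x)},\qquad
R^*(\theta)=1-\int M_\theta,\qquad
V_t(\theta)=\{x:T(x,\theta)\le t\}.
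\]
We write $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. For components $a,b$ of possibly different mixtures, with masses $|a|=\int a$ and $|b|=\int b$, we use the metric
\[
\Delta(a,b)=\big|\log(|a|/|b|)\big|+\big\|a/|a|-b/|b|\big\|_1 .
\]
A \emph{quadratic} is a polynomial of degree at most two on $\R^d$. Quadratics form a space of dimension $p=(d+1)(d+2)/2\le3d^2$. For a list $u=(u_1,\dots,u_K)$ of quadratics, $h_u(x)$ is the smallest index maximizing $u_k(x)$. Let $\mathcal A_K$ be the class of all sets $\{x:h_u(x)\in J\}$ with $J\subset\{1,\dots,K\}$. The letters $C,c$ denote positive universal constants, whose value may change between occurrences.

\section{Methods}\label{sec:methods}

\subsection{Oracle procedure}

Given $\mathbf X$, any label given to item $i$ is wrong with probability at least $T(X_i,\theta^*)$, with equality for the label $h_{\theta^*}(X_i)$. Hence $R^*(\theta^*)=\E_{\theta^*}T(X,\theta^*)$ is the smallest possible clustering risk. By keeping only the items in $V_t(\theta^*)$, the oracle has FMR at most $t$.

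\subsection{Empirical procedures}

\paragraph{Least ambiguous fit}
Among the mixtures that fit the data, the first procedure prefers those with a small Bayes risk. Let $P_n$ be the empirical measure of the observations and $\varepsilon_n=30p\log n/n$.

\begin{algo}\label{al:global}
Choose $\hat\theta$ minimizing over $\Theta$, up to an error $\varepsilon_n$,
\[
\crit(\theta)=R^*(\theta)+|\theta|\varepsilon_n+\sup_{K\ge1}\ \sup_{A\in\mathcal A_K}\Big[\big(\sqrt{P_n(A)}-\sqrt{P_\theta(X\in A)}\big)^2-2K\varepsilon_n\Big]_+ .
\]
Label each observation with $h_{\hat\theta}$.
\end{algo}

\paragraph{Pooled plug-in}
When the Bayes risk is large, different plausible mixtures may be confident in different places. The second procedure collects several of them and merges their common components.

\begin{algo}\label{al:local}
Input: $Q$, a threshold $0<t\le2^{-7}$, and an estimated probability density $\hat g$. Put $N=\lfloor t^{-1/7}\rfloor$ and $\mathcal C=\{\theta\in\Theta_Q:\|f_\theta-\hat g\|_1\le t^2\}$. If $\mathcal C$ is empty, return $\hat V=\emptyset$ and $\hat h=1$.
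\begin{enumerate}
\item For $l=1,\dots,N$, choose $\theta_l\in\mathcal C$ such that the $\hat g$-mass of $V_t(\theta_l)\setminus\bigcup_{l'<l}V_t(\theta_{l'})$ is at least half its supremum over $\mathcal C$. Put $\hat V=\bigcup_lV_t(\theta_l)$.
\item Pool the components of $\theta_1,\dots,\theta_N$, keeping repetitions. Call one \emph{crowded} if another component of the same $\theta_l$ is within $\Delta$-distance $N^{-2}$ of it.
\item Join two uncrowded components if their distance is at most $N^{-3}$. The connected parts of this graph, including isolated vertices, are the \emph{classes}. Number them arbitrarily.
\item Let $b_x$ be the first pooled component with the largest value at $x$, and let $\hat h(x)$ be its class.
\end{enumerate}
Output: the region $\hat V$, the map $\hat h$, and the labels $\hat Z_i=\hat h(X_i)$.
\end{algo}

As usual, approximate optimizers are taken to be measurable.

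\section{Theoretical guarantees}\label{sec:theory}

\subsection{Stability of the Bayes partition}

\begin{theorem}\label{th:stab}
Let $d\ge1$ and $\theta,\theta'\in\Theta$ be arbitrary.
\begin{itemize}
\item[(i)] There is a permutation $\sigma$ such that
\[
P_\theta\big(\sigma(h_{\theta'}(X))\ne Z\big)\le6000\,\big\{R^*(\theta)+R^*(\theta')+H^2(f_\theta,f_{\theta'})\big\}.
\]
\item[(ii)] For each $0<t\le1/10$, there is a permutation $\sigma$ such that
\[
P_\theta\big(X\in V_t(\theta)\cap V_t(\theta'),\ \sigma(h_{\theta'}(X))\ne h_\theta(X)\big)
\le400\sqrt{\frac t{\log(1/t)}}+\frac{\|f_\theta-f_{\theta'}\|_1}t .
\]
\end{itemize}
\end{theorem}

The numerical constants have not been optimized. The construction in Appendix~\ref{app:lower} shows that the order $\sqrt{t/\log(1/t)}$ is exact.

\subsection{Oracle inequalities}

\begin{theorem}[Clustering within a constant of the Bayes risk]\label{th:global}
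For all $d,Q\ge1$ and all $\theta^*\in\Theta_Q$, Algorithm~\ref{al:global} satisfies
\[
R_{\theta^*}(\Zh)\le C\Big(R^*(\theta^*)+\frac{Qd^2\log n}n\Big).
\]
Suppose that an adversary first inspects the sample and replaces at most $\gamma n$ of the $X_i$. Then, with probability at least $1-1/n$,
\[
\min_\sigma\frac1n\sum_{i=1}^n\ind\{\sigma(\hat Z_i)\ne Z_i\}\le C\Big(R^*(\theta^*)+\frac{Qd^2\log n}n+\gamma\Big).
\]
\end{theorem}

Theorem~\ref{th:stab} also applies to a criterion used in practice, the classification likelihood $\sum_i\log M_\theta(X_i)$. It underlies the CEM algorithm \citep{CG} and the ICL criterion \citep{BCG}. For equal weights and identity covariances it reduces to the $k$-means objective.

\begin{corollary}\label{cor:cl}
Let $\mathcal D\subset\Theta$ be countable and let $L:\mathcal D\to[0,\infty)$ satisfy $\sum_{\theta\in\mathcal D}e^{-L(\theta)}\le1$. With probability at least $1-2/n$, for all $\theta\in\mathcal D$,
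\[
\min_\sigma\frac1n\sum_{i=1}^n\ind\{\sigma(h_\theta(X_i))\ne Z_i\}\le C\Big(R^*(\theta^*)+\frac1n\sum_{i=1}^n\log\frac{f_{\theta^*}(X_i)}{M_\theta(X_i)}+3\,\frac{L(\theta)+\log n}n\Big).
\]
\end{corollary}

Maximizing the classification likelihood with penalty $3L$ minimizes this bound. At $\theta=\theta^*$ the middle term has mean $-\E\log(1-T(X,\theta^*))$, which is at most the conditional entropy of $Z$ given $X$.

These bounds are uninformative when $R^*(\theta^*)$ is large, which is the case that calls for abstention. The next one allows the mixture to be arbitrarily ambiguous outside the oracle's selection.

\begin{theorem}[Recovery of the confident part]\label{th:local}
Let $\theta^*\in\Theta_Q$, $0<t\le2^{-7}$ and $V^*=V_t(\theta^*)$, and run Algorithm~\ref{al:local}. On the event $\Omega=\{\|\hat g-f_{\theta^*}\|_1\le t^2\}$, there are a set $\cJ$ of classes and a permutation $\sigma$, mapping $\cJ$ into $\{1,\dots,Q\}$, such that $\hat V_\cJ=\{x\in\hat V:\hat h(x)\in\cJ\}$ satisfies
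\begin{equation}\label{eq:local}
P_{\theta^*}\big(X\in V^*\setminus\hat V_\cJ\big)+P_{\theta^*}\big(X\in\hat V_\cJ,\ \sigma(\hat h(X))\ne Z\big)\le Ct^{1/7}.
\end{equation}
Moreover,
\begin{equation}\label{eq:local2}
R_{\theta^*}(\Zh;V^*)\le C\Big(t^{1/7}+t^{-1/7}\,\frac{Qd^2\log n}n\Big)+\P(\Omega^c).
\end{equation}
In particular, if $\hat g$ is the estimator of \citet{Ash}, then $R_{\theta^*}(\Zh;V^*)\le Ct^{1/7}$ for all $\theta^*\in\Theta_Q$ as soon as $n\ge CQd^2t^{-4}\log^C(Qd/t)$.
\end{theorem}

\subsection{Lower bounds}

\begin{theorem}\label{th:lower}
The following statements hold for every procedure $(\Zh,S)$.
\begin{itemize}
\item[(i)] For $d=1$ and every $n$, $\ \sup_{\theta\in\Theta_3}\{R_\theta(\Zh)-R^*(\theta)\}\ge c$.
\item[(ii)] For each $\Lambda\ge1$ there are $c_\Lambda,d_\Lambda>0$, depending only on $\Lambda$, such that for $d\ge d_\Lambda$, $Q\ge3$ and $n\ge8$,
\[
\sup_{\theta\in\Theta_Q}\{R_\theta(\Zh)-\Lambda R^*(\theta)\}\ge c_\Lambda\min(1,Qd^2/n).
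\]
\item[(iii)] For each $0<t\le1/10$ there is $C_t$, depending only on $t$, such that for $d=1$, $n\ge C_t$ and $Q\ge C_t\log n$,
\[
\sup_{\theta\in\Theta_Q}R_\theta(\Zh;V_t(\theta))\ge c\sqrt{t/\log(1/t)} .
\]
\item[(iv)] Let $d=1$ and suppose that $\FMR_\theta(\Zh,S)\le\alpha$ for all $\theta\in\Theta_3$. For every $t>0$ there is $\theta\in\Theta_3$, with unit variances and weights at least $1/4$, such that
\[
P_\theta(X\in V_t(\theta))\ge0.49\qquad\text{and}\qquad\P_\theta(S\ne\emptyset)\le4\alpha .
\]
\end{itemize}
\end{theorem}

By (i) and (ii), the leading constant in Theorem~\ref{th:global} must exceed one, and the remainder is optimal up to $\log n$. By (iii), the exponent in Theorem~\ref{th:local} cannot exceed $1/2$, although the oracle's own error on $V^*$ is at most $t$. The examples for (i) and (iv) have two equal components. Since the risks and the FMR are continuous in $\theta$, requiring distinct components does not remove these obstructions. They concern uniform guarantees, and are compatible with asymptotic results at a fixed regular parameter.

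\subsection{FMR control with few labels}

By Theorem~\ref{th:lower}(iv), unlabeled data cannot always determine which candidate clusters should be kept. By \eqref{eq:local}, this is all that is missing. Suppose then that $m$ labeled pairs, independent of $\mathbf X$, are available.

A map $\psi$ from the classes to $\{0,1,\dots,Q\}$ defines a rule, which selects $x$ if $x\in\hat V$ and $\psi(\hat h(x))\ne0$, and then gives it the label $\psi(\hat h(x))$. Let $s(\psi)$ be the probability that a new item is selected, and $e(\psi)$ the probability that it is selected and mislabeled. Let $\hat s,\hat e$ be their empirical versions on the labeled pairs. For $\alpha,\delta\in(0,1)$, put
\[
\xi=\sqrt{\frac{NQ\log(Q+1)+\log(4/\delta)}{2m}} .
\]
Let $\hat\psi$ maximize $\hat s$ subject to $\hat e+\xi\le\alpha(\hat s-\xi)$, with $\hat\psi=0$ if no map is feasible.

\begin{corollary}\label{cor:semi}
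For any law of $(X,Z)$, with probability at least $1-\delta$ we have $e(\hat\psi)\le\alpha s(\hat\psi)$, so that the rule has FMR at most $\alpha$ on a new sample of any size. If the law is $P_{\theta^*}$ with $\theta^*\in\Theta_Q$, then on the intersection of the same event with $\Omega$,
\[
s(\hat\psi)\ge P_{\theta^*}\big(X\in V_t(\theta^*)\big)-C(t^{1/7}+\xi)/\alpha .
\]
\end{corollary}

\section{Conclusion and discussion}\label{sec:disc}

In Gaussian mixtures, separation is not needed to learn the labels of which the oracle is confident. A sample nearly linear in the number of parameters suffices. What unlabeled data cannot provide uniformly is the knowledge of where the oracle is confident.

Three questions remain open. First, the best exponent in Theorem~\ref{th:local} lies between $1/7$ and $1/2$, and we have not determined it. Theorem~\ref{th:stab}(ii) is sharp for two mixtures, but a procedure must agree with all plausible mixtures at once. Second, our constants are too large for numerical use, and the best constant in Theorem~\ref{th:global} is unknown. Third, the statistical query lower bound of \citet{DKS} makes a polynomial-time algorithm for all Gaussian mixtures unlikely, so one would like to know which subclasses admit one. Corollary~\ref{cor:cl} applies to any algorithm that reaches a high classification likelihood.

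\appendix

\section{Proofs of the upper bounds}

\subsection{A general result}

We use three lemmas, proved in Appendix~\ref{app:lemmas}. The first is the geometric core of the paper.

\begin{lemma}\label{lem:key}
Let $\nu$ be a probability measure on $\R^d$ with a positive log-concave density, let $u_1,\dots,u_K$ be quadratics, and let $0<t\le1/3$. Put
\[
E_j=\{|u_j|<t,\text{ and }|u_k|>1\text{ for all }k\ne j\},\qquad F=\R^d\setminus\textstyle\bigcup_jE_j .
\]
Then $\ \sum_j\nu(E_j)-\max_j\nu(E_j)\le40\sqrt t\,\nu(F)$.
\end{lemma}

\begin{lemma}\label{lem:close}
Let $a=\pi\varphi$ and $b$ be components. If $\Delta(a,b)\le1$, then $\|a-b\|_1\le2\pi\Delta(a,b)$. If $a\ne b$, then for all $s>0$,
\[
\int_{\{|\log(b/a)|\le s\}}\varphi\le C\sqrt{\frac s{\min(\Delta(a,b),1)}} .
\]
\end{lemma}

\begin{lemma}\label{lem:vc}
Fix $V\subset\R^d$. Let $\mathcal B_K$ consist of the sets $A\times\N$ with $A\in\mathcal A_K$, and of the sets $\{(x,z):x\in V,\ \psi(h_u(x))\ne z\}$, where $u$ is a list of $K$ quadratics and $\psi:\{1,\dots,K\}\to\N$. Let $\bar P_n$ be the empirical measure of the pairs $(X_i,Z_i)$. With probability at least $1-1/n$,
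\[
\Big(\sqrt{\bar P_n(B)}-\sqrt{P_{\theta^*}(B)}\Big)^2\le K\varepsilon_n\qquad\text{for all }K\ge1,\ B\in\mathcal B_K .
\]
In particular $\bar P_n(B)\le2P_{\theta^*}(B)+2K\varepsilon_n$.
\end{lemma}

Let $\theta=(a_q)_q$ and $\theta'=(b_j)_j$. Write $f,M,h,R$ for $f_\theta,M_\theta,h_\theta,R^*(\theta)$, and write $P$ for the law of $X$ under $\theta$. Let $M_2(x)$ be the second largest of the $a_q(x)$, or $0$ if $|\theta|=1$. Primes denote the same objects for $\theta'$.

\begin{proposition}\label{prop:gen}
Let $0<s\le\lambda/3$ and
\[
G=\big\{|\log(M/M')|<s,\ \ M_2<e^{-\lambda}M',\ \ M_2'<e^{-\lambda}M\big\}.
\]
There is a permutation $\sigma$ such that
\[
\int_{G\cap\{\sigma\circ h'\ne h\}}\min(M,M')\le40\sqrt{s/\lambda}\,\Big(2-\int_G(M+M')\Big).
\]
\end{proposition}

\begin{proof}
Let $G_{qj}=G\cap\{h=q,h'=j\}$. Fix $q$ and apply Lemma~\ref{lem:key} with the density $\varphi_q$, the quadratics $u_j=\lambda^{-1}\log(b_j/a_q)$ and $t=s/\lambda$. We have $G_{qj}\subset E_j$, so $F$ does not meet $G\cap\{h=q\}$. Hence there is an index $\tau(q)$ with
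\[
\sum_{j\ne\tau(q)}\int_{G_{qj}}M\le40\sqrt{s/\lambda}\,\Big(\pi_q-\int_{G\cap\{h=q\}}M\Big).
\]
Summed over $q$, the right side equals $40\sqrt{s/\lambda}\,(1-\int_GM)$. Exchanging the two mixtures gives a map $\tau'$ with
\[
\sum_j\sum_{q\ne\tau'(j)}\int_{G_{qj}}M'\le40\sqrt{s/\lambda}\,\Big(1-\int_GM'\Big).
\]
The pairs $(q,j)$ with $j=\tau(q)$ and $q=\tau'(j)$ form a matching. Choose $\sigma$ with $\sigma(j)=q$ on these pairs. Every other pair occurs in one of the two sums.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stab}}

\paragraph{Part (i)}
Let $D_+=\{M\ge eM'\}$, $D_-=\{M'\ge eM\}$ and
\[
\delta(\theta,\theta')=\max_\pm\big(\sqrt{P(D_\pm)}-\sqrt{P'(D_\pm)}\big)^2 .
\]
The triangle inequality in $L^2(D_\pm)$ gives $\delta\le H^2(f,f')$. We prove the stronger statement that, for some $\sigma$,
\begin{equation}\label{eq:strong}
P_\theta(\sigma(h'(X))\ne Z)\le6000\,\{R+R'+\delta(\theta,\theta')\}.
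\end{equation}
Take $s=1$ and $\lambda=3$ in Proposition~\ref{prop:gen}, and put $\beta=\int_{G^c}(M+M')$. We have
\[
P'(D_+)\le\int_{D_+}M'+R'\le P(D_+)/e+R',\qquad P(D_+)\le2P'(D_+)+2\delta .
\]
Therefore $P(D_+)\le8(R'+\delta)$ and $\int_{D_+}(M+M')\le(1+1/e)P(D_+)\le11(R'+\delta)$. On the set $\{M_2\ge e^{-3}M'\}\setminus D_+$,
\[
M+M'\le(1+e)e^3M_2\le75(f-M),
\]
so this set contributes at most $75R$ to $\beta$. These two sets and their symmetric counterparts cover $G^c$. Hence $\beta\le86(R+R')+22\delta$.

Now $2-\int_G(M+M')=R+R'+\beta$, and $M\le e\min(M,M')$ on $G$. It follows that
\begin{align*}
P_\theta(\sigma(h'(X))\ne Z)&\le R+\int_{\{\sigma\circ h'\ne h\}}M\\
&\le R+\beta+\frac{40e}{\sqrt3}(R+R'+\beta)\le64(R+R'+\beta).
\end{align*}
Since $64\cdot87<6000$, this proves \eqref{eq:strong}.

\paragraph{Part (ii)}
The set $\{|f'-f|>tf\}$ has $P$-measure at most $\|f-f'\|_1/t$. On the rest of $V_t(\theta)\cap V_t(\theta')$,
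\[
1-t\le M/f\le1,\qquad(1-t)^2\le M'/f\le1+t,\qquad M_2\le tf,\qquad M_2'\le t(1+t)f .
\]
These points belong to $G$ for $s=3t$ and $\lambda=\log(1/(2t))$, and they satisfy $f\le2\min(M,M')$. Also $\lambda\ge3s$ and $\lambda\ge\frac12\log(1/t)$. Proposition~\ref{prop:gen} bounds their contribution by $160\sqrt{6t/\log(1/t)}$. \qed

\subsection{Proof of Theorem~\ref{th:global}}

Work on the event of Lemma~\ref{lem:vc}, with $V=\R^d$, for the sample before corruption. Corruption changes each empirical frequency by at most $\gamma$, and its square root by at most $\sqrt\gamma$. So the observed empirical measure satisfies
\begin{equation}\label{eq:fit}
\big(\sqrt{P_n(A)}-\sqrt{P_{\theta^*}(X\in A)}\big)^2\le2\gamma+2K\varepsilon_n,\qquad A\in\mathcal A_K,\ K\ge1 .
\end{equation}
Thus $\crit(\hat\theta)\le\crit(\theta^*)+\varepsilon_n\le r$, where $r=R^*(\theta^*)+(Q+1)\varepsilon_n+2\gamma$. In particular $R^*(\hat\theta)\le r$ and $|\hat\theta|\varepsilon_n\le r$.

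Let $K=|\theta^*|+|\hat\theta|$, so that $K\varepsilon_n\le2r$. The sets $D_\pm$ of the pair $(\theta^*,\hat\theta)$ belong to $\mathcal A_K$. For $D_+$, list the quadratics $\log a_q$ followed by the quadratics $1+\log b_j$, and take for $J$ the first group; $D_-$ is symmetric. For these sets, the definition of $\crit$ gives $(\sqrt{P_n}-\sqrt{P_{\hat\theta}})^2\le5r$, and \eqref{eq:fit} gives $(\sqrt{P_n}-\sqrt{P_{\theta^*}})^2\le5r$. Hence $\delta(\theta^*,\hat\theta)\le20r$.

By \eqref{eq:strong}, $P_{\theta^*}(\sigma(h_{\hat\theta}(X))\ne Z)\le Cr$ for a permutation $\sigma$ depending only on $\theta^*$ and $\hat\theta$. The error set belongs to $\mathcal B_{|\hat\theta|}$, so its $\bar P_n$-measure is at most $Cr$. The corrupted points add at most $\gamma$. This proves the second claim. If $\gamma=0$, then $\sigma$ is a function of $\mathbf X$, and the first claim follows by taking expectations. \qed

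\subsection{Proof of Theorem~\ref{th:local}}

Write $\theta^*=(a_q)_q$, $f=f_{\theta^*}$ and $h=h_{\theta^*}$, and let $P$ be the law of $X$. Note that $N\ge2$, $t\le N^{-7}$ and $1/N\le2t^{1/7}$. We work on $\Omega$, where $\theta^*\in\mathcal C$.

\paragraph{Step 1: coverage}
In each round, choosing $\theta^*$ would add a $\hat g$-mass of at least $\int_{V^*\setminus\hat V}\hat g$. The masses actually added sum to at most one. Hence
\begin{equation}\label{eq:cover}
P(V^*\setminus\hat V)\le2/N+t^2 .
\end{equation}
Let $W=\{x:|f_{\theta_l}(x)-f(x)|\le tf(x)\text{ for all }l\}$. Since $\|f_{\theta_l}-f\|_1\le2t^2$, we have $P(W^c)\le2Nt$.

At a point $x\in\hat V\cap W$, some pooled component is at least $(1-t)^2f(x)$. Therefore
\begin{equation}\label{eq:top}
(1-2t)f(x)\le b_x(x)\le(1+t)f(x),\qquad b'(x)\le3tf(x),
\end{equation}
where $b'$ is any other component of the mixture $\theta_l$ to which $b_x$ belongs.

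\paragraph{Step 2: the largest pooled component is close to the true one}
Fix $q$ and $l$, and write $\theta_l=(b_j)_j$. Let $E_j$ be the sets of Lemma~\ref{lem:key} for the quadratics $u_j=\log(b_j/a_q)$ and the threshold $3t$. Suppose that $x\in V^*\cap\hat V\cap W$, $h(x)=q$ and $b_x=b_j$. Then $(1-t)f(x)\le a_q(x)\le f(x)$, and \eqref{eq:top} shows that $x\in E_j$.

By Lemma~\ref{lem:key}, all but one of the $E_j$ have total $\varphi_q$-mass at most $40\sqrt{3t}\le CN^{-2}$. If the remaining index satisfies $\Delta(a_q,b_j)>N^{-3}/2$, then by Lemma~\ref{lem:close} its set has $\varphi_q$-mass at most $C\sqrt{tN^3}\le CN^{-2}$. Multiply by $\pi_q$, sum over $q$ and $l$, and use $f\le2a_{h(x)}$ on $V^*$. This gives
\begin{equation}\label{eq:near}
P\big(x\in V^*\cap\hat V\cap W:\ \Delta(a_{h(x)},b_x)>N^{-3}/2\big)\le C/N .
\end{equation}

\paragraph{Step 3: the classes}
Let $b$ be crowded because of $b'$. By \eqref{eq:top}, $f\le2(b-b')$ at the points of $\hat V\cap W$ where $b_x=b$. By Lemma~\ref{lem:close}, these points have $P$-measure at most $4N^{-2}|b|$. The pooled masses sum to $N$, so
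\begin{equation}\label{eq:crowd}
P(x\in\hat V\cap W:\ b_x\text{ is crowded})\le4/N .
\end{equation}
Next, each class has at most $N$ elements. Otherwise it contains a connected set of exactly $N+1$ uncrowded components. Two of them come from the same $\theta_l$, and their distance is at most $N\cdot N^{-3}$, a contradiction. It follows that each class has diameter at most $N^{-2}$.

\paragraph{Step 4: matching}
The uncrowded pooled components within distance $N^{-3}/2$ of $a_q$ are pairwise joined. If there are any, they lie in a single class, which we call $\kappa(q)$.

Suppose that $\kappa(q)=\kappa(q')$ with $q\ne q'$. Then $\Delta(a_q,a_{q'})\le2N^{-2}$. On $V^*\cap\{h=q\}$ we have $f\le2(a_q-a_{q'})$, so Lemma~\ref{lem:close} gives
\begin{equation}\label{eq:coll}
P(V^*\cap\{h=q\})\le8N^{-2}\pi_q .
\end{equation}
Let $I$ be the set of indices $q$ for which $\kappa(q)$ is defined and is shared with no other index. Put $\cJ=\kappa(I)$, and choose $\sigma$ with $\sigma(\kappa(q))=q$ for $q\in I$. A point of $V^*\cap W$ belongs to $\hat V_\cJ$ unless it lies in one of the sets bounded in \eqref{eq:cover}, \eqref{eq:near}, \eqref{eq:crowd} and \eqref{eq:coll}. Hence $P(V^*\setminus\hat V_\cJ)\le C/N$.

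\paragraph{Step 5: errors in the matched classes}
For $q\in I$ and $b\in\kappa(q)$ we have $\Delta(a_q,b)\le2N^{-2}$, so $\|a_q-b\|_1\le4N^{-2}\pi_q$. By \eqref{eq:top} and the bound on class sizes,
\begin{align*}
P_{\theta^*}\big(X\in\hat V_\cJ\cap W,\ \sigma(\hat h(X))\ne Z\big)
&=\sum_{q\in I}\sum_{b\in\kappa(q)}\int_{\hat V\cap W\cap\{b_x=b\}}\big[(f-b)+(b-a_q)\big]\\
&\le2t+4/N .
\end{align*}
Together with $P(W^c)\le2Nt$ and Step 4, this proves \eqref{eq:local}.

\paragraph{Step 6: the sample}
By \eqref{eq:local}, the set $\{(x,z):x\in V^*,\ \sigma(\hat h(x))\ne z\}$ has $P_{\theta^*}$-measure at most $Ct^{1/7}$. It belongs to the class $\mathcal B_K$ of Lemma~\ref{lem:vc}, with $V=V^*$ and some $K\le NQ$. Since $\sigma$ is a function of $\mathbf X$, that lemma gives \eqref{eq:local2}. The last claim follows from (E) of Appendix~\ref{app:aux}, with accuracy $t^2$ and failure probability $t$. \qed

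\subsection{Proofs of the corollaries}

\paragraph{Proof of Corollary~\ref{cor:cl}}
Fix $\theta\in\mathcal D$. Put $f=f_{\theta^*}$, $\rho=\int\sqrt{fM_\theta}$ and $y=L(\theta)+\log n$. We have
\[
2(1-\rho)=H^2(f,M_\theta)+R^*(\theta),\qquad H^2(f_\theta,M_\theta)\le R^*(\theta).
\]
Hence $R^*(\theta)\le2(1-\rho)$ and $H^2(f,f_\theta)\le4(1-\rho)$. By Theorem~\ref{th:stab}(i), the error set $B$ of $\sigma\circ h_\theta$ satisfies $P_{\theta^*}(B)\le C\{R^*(\theta^*)+2(1-\rho)\}$ for a nonrandom $\sigma$.

Apply Markov's inequality to $\exp(n\bar P_n(B))$ and to $\prod_i\sqrt{M_\theta(X_i)/f(X_i)}$. Their means are at most $\exp(2nP_{\theta^*}(B))$ and $\exp(-n(1-\rho))$. So, with probability at least $1-2e^{-y}$,
\[
\bar P_n(B)\le2P_{\theta^*}(B)+\frac yn,\qquad 2(1-\rho)\le\frac1n\sum_i\log\frac{f(X_i)}{M_\theta(X_i)}+\frac{2y}n .
\]
Combine these inequalities and take a union bound over $\mathcal D$. \qed

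\paragraph{Proof of Corollary~\ref{cor:semi}}
Given $\mathbf X$, there are at most $(Q+1)^{NQ}$ maps $\psi$. By Hoeffding's inequality, with probability at least $1-\delta$ we have $|\hat s-s|\le\xi$ and $|\hat e-e|\le\xi$ for all of them. Then $e(\hat\psi)\le\alpha s(\hat\psi)$. In a new sample, conditionally on the selected set, each selected item is mislabeled with probability $e(\hat\psi)/s(\hat\psi)$. This bounds the FMR.

On $\Omega$, let $\psi^*$ equal $\sigma$ on $\cJ$ and $0$ elsewhere, and put $r=Ct^{1/7}+2\xi$, with $C$ from \eqref{eq:local}. Then $\hat e(\psi^*)+\xi\le r$ and $\hat s(\psi^*)-\xi\ge P(V^*)-r$. If $P(V^*)\ge2r/\alpha$, the map $\psi^*$ is feasible, and $s(\hat\psi)\ge\hat s(\psi^*)-\xi\ge P(V^*)-r$. In all cases $s(\hat\psi)\ge P(V^*)-2r/\alpha$. \qed

\section{Proofs of lemmas}\label{app:lemmas}

\paragraph{Proof of Lemma~\ref{lem:key}}
The sets $E_j$ are open and disjoint. Put $E=\bigcup_jE_j$ and $\eta=20\sqrt t$. In the first two steps $d=1$, and $|\cdot|$ applied to a set is its length.

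\emph{An interval.} Call $j$ \emph{flat} on a compact interval $J$ if $|u_j|\le1$ throughout $J$. In that case $E\cap J\subset E_j$. We claim that
\begin{equation}\label{eq:interval}
|E\cap J|\le\eta\,|F\cap J|\qquad\text{if no index is flat on }J .
\end{equation}
Consider the connected components $I$ of the sets $\{x\in J:|u_j(x)|\le1\}$, $1\le j\le K$. These are finitely many closed intervals, and they cover $E\cap J$. Let $I$ be one of them, of positive length and associated with $j$. Since $j$ is not flat, $|u_j|=1$ at an endpoint of $I$. Also $E\cap I\subset E_j\subset\{|u_j|<t\}$.

Let $\gamma=|E\cap I|/|I|$. If $\gamma>0$, the Remez inequality (B) gives $1\le t\{2(2/\gamma-1)^2-1\}$. Thus $\gamma\le2z/(1+z)$, where $z=\sqrt{2t/(1+t)}\le\min(\sqrt{2t},1/\sqrt2)$. Consequently
\[
|E\cap I|\le\frac{2z}{1-z}\,|F\cap I|\le10\sqrt t\,|F\cap I| .
\]
Take a minimal subfamily of these intervals with the same union. No point lies in three of them, because among three intervals with a common point one is contained in the union of the other two. Summing over the subfamily proves \eqref{eq:interval}.

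\emph{A weighted interval.} Let $w\ge0$ be continuous and log-concave on $[0,1]$. We claim that for some index $j^*$,
\begin{equation}\label{eq:needle}
\int_0^1\ind_{E\setminus E_{j^*}}\,w\le\eta\int_0^1\ind_F\,w .
\end{equation}
The sets $J_y=\{w\ge y\}$, $y>0$, are compact intervals, possibly empty, that decrease with $y$. So each set $Y_j=\{y>0:j\text{ is flat on }J_y\}$ is an interval unbounded above, and one of them, $Y_{j^*}$, contains all the others. If $y\in Y_{j^*}$, then $(E\setminus E_{j^*})\cap J_y$ is empty. If $y\notin Y_{j^*}$, no index is flat on $J_y$ and \eqref{eq:interval} applies. In both cases $|(E\setminus E_{j^*})\cap J_y|\le\eta|F\cap J_y|$. Integrating over $y$ gives \eqref{eq:needle}.

\emph{Any dimension.} Split the indices into two groups, and let $S_1,S_2$ be the corresponding unions of the $E_j$. We claim that
\begin{equation}\label{eq:split}
\min\{\nu(S_1),\nu(S_2)\}\le\eta\,\nu(F).
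\end{equation}
Suppose not, and let $\varphi$ be the density of $\nu$, which is positive and continuous. The two functions $\varphi\cdot(\ind_{S_i}-\eta\ind_F)$ have positive integrals. They are lower semicontinuous, since $S_i$ is open and $F$ is closed. By the localization lemma (A), there are an affine map $x:[0,1]\to\R^d$ and a weight $w(s)=\ell(s)^{d-1}\varphi(x(s))$, with $\ell\ge0$ affine, such that
\[
\int_0^1\ind_{S_i}(x(s))w(s)\,ds>\eta\int_0^1\ind_F(x(s))w(s)\,ds,\qquad i=1,2 .
\]
The weight is log-concave and the functions $u_j\circ x$ are quadratics, so \eqref{eq:needle} applies to them. One of $S_1,S_2$ is contained in $E\setminus E_{j^*}$, which is a contradiction.

Finally, number the sets so that $\nu(E_1)\ge\nu(E_2)\ge\cdots$, and split the indices by parity. Each group has mass at least $\frac12\sum_{j\ge2}\nu(E_j)$, and \eqref{eq:split} gives the lemma. \qed

\paragraph{Proof of Lemma~\ref{lem:close}}
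We have $\|a-b\|_1\le|a|\,\big\|a/|a|-b/|b|\big\|_1+\big||a|-|b|\big|$. The first claim follows because $e^y-1\le2y$ on $[0,1]$. Conversely, if $\|a-b\|_1\le r|a|$ with $r\le1/2$, each term of $\Delta(a,b)$ is at most $2r$.

Let $u=\log(b/a)$ and $v=\|u\|_{L^2(\varphi)}$. If $v\le1/(4e)$, the moment bound in (D) gives
\[
\frac{\|a-b\|_1}{|a|}=\int|e^u-1|\,\varphi\le\sum_{k\ge1}\frac{(kv)^k}{k!}\le\sum_{k\ge1}(ev)^k\le2ev ,
\]
and so $\Delta(a,b)\le8ev$. In all cases $v\ge\min(\Delta(a,b),1)/(8e)$. The second claim now follows from the Carbery--Wright inequality in (D). \qed

\paragraph{Proof of Lemma~\ref{lem:vc}}
The claim is trivial for $K>n$, so let $K\le n$. On $2n$ given points, the values of $h_u$ are determined by the signs of at most $nK^2\le n^3$ linear forms in the $Kp$ coefficients of $u$. A family of $m$ linear forms on $\R^D$ has at most $\sum_{i\le D}2^i\binom mi\le(2m+1)^D$ sign vectors, zeros included. So there are at most $n^{4Kp}$ possibilities. The choice of $J$ or $\psi$ multiplies the number of traces by at most $2^K+(2n+1)^K\le n^{Kp}$.

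Thus $\mathcal B_K$ has at most $n^{5Kp}$ traces on $2n$ points. Apply both inequalities in (C) with $\delta=1/(2n^2)$, and note that $|\sqrt x-\sqrt y|\le|x-y|/\sqrt{\max(x,y)}$. The resulting bound on the square is $4\{5Kp\log n+\log(8n^2)\}/n\le K\varepsilon_n$. A union bound over $K\le n$ concludes. \qed

\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

Here $\phi$ is the standard normal density on $\R$. For intervals $I_\pm$, let $N_\pm$ be the numbers of observations they contain.

\paragraph{Part (i)}
Let $\theta_1$ have components $\frac12\phi(x+1)$ and $\frac12\phi(x-1)$. Let $\theta_2$ be obtained by splitting the second one into two equal halves. The law of $\mathbf X$ is the same under both. On $I_-=[-2,-1]$, the Bayes label is $1$ under both parameters. On $I_+=[0.1,0.2]$, where $1<e^{2x}<2$, it is $2$ under $\theta_1$ and $1$ under $\theta_2$. On these intervals, any other label increases the conditional error probability by at least some $c>0$.

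Let $\sigma_1,\sigma_2$ be the optimal permutations given $\mathbf X$, and let $k=\sigma_2^{-1}(1)$. If $\sigma_1(k)=1$, no item of $I_+$ receives the Bayes label under both parameters. If $\sigma_1(k)\ne1$, the same is true of $I_-$. So the two excess risks sum to at least $c\,\E\min(N_+,N_-)/n$. Grouping the items in $\lfloor n/2\rfloor$ pairs, and counting the pairs with one item in each interval, shows that this is bounded below uniformly in $n$.

\paragraph{Part (ii)}
Choose $\kappa>0$ with $\Lambda e^{-\kappa^2/4}\le1/128$. Put $s=d(d-1)/2$ and $k=\lfloor s/(16\kappa^4)\rfloor$. Throughout, $d$ is large in terms of $\kappa$; in particular $k\ge16$. We use a random covariance similar to that of \citet{CM}. Let $\Gamma$ be symmetric with zero diagonal and independent uniform entries $\pm\kappa/\sqrt{2s}$ above it, conditioned on $\|\Gamma\|_{\rm op}\le3\kappa/\sqrt d$. By (F), the conditioning event has probability at least $1/2$. Note that $\|\Gamma\|_F=\kappa$.

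\emph{One block.} Let $\zeta_1,\zeta_2,\dots$ be independent uniform signs. Given these and $\Gamma$, let $Y_i\sim\mathcal N(0,I+\zeta_i\Gamma)$ independently. Let $\iota_l$ be the mutual information between $\zeta_l$ and $(Y_1,\dots,Y_l,\zeta_1,\dots,\zeta_{l-1})$. It is nondecreasing in $l$ by exchangeability.

By the chain rule, $\sum_{l\le L}\iota_l$ is at most the mutual information between $(\zeta_i)_{i\le L}$ and $(Y_i)_{i\le L}$. This is at most the mean Kullback divergence of the conditional law of $(Y_i)_{i\le L}$, given the signs, from $\mathcal N(0,I)^{\otimes L}$. Bounding the divergence by $\log(1+\chi^2)$ and computing the Gaussian integral, we obtain
\[
\sum_{l\le L}\iota_l\le\log\E\det(I-\Gamma\Gamma')^{-L/2},
\]
where $\Gamma'$ is an independent copy of $\Gamma$. Since $\|\Gamma\Gamma'\|_{\rm op}\le1/2$,
\[
-\log\det(I-\Gamma\Gamma')\le\tr(\Gamma\Gamma')+\|\Gamma\Gamma'\|_F^2\le\tr(\Gamma\Gamma')+9\kappa^4/d .
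\]
Before conditioning, $\tr(\Gamma\Gamma')$ is $\kappa^2/s$ times a sum of $s$ independent signs. Hence $\E e^{L\tr(\Gamma\Gamma')/2}\le4e^{L^2\kappa^4/(8s)}$. Taking $L=4k$ gives
\[
\iota_{2k}\le\frac{\log4}{2k}+\frac{k\kappa^4}s+\frac{9\kappa^4}d\le\frac18 .
\]
By Pinsker's inequality, in a block of at most $2k$ items, any guess of one sign from all the $Y_i$ and the other signs is wrong with probability at least $1/4$.

\emph{The mixture.} Let $B=\min(\lfloor(Q-1)/2\rfloor,\lceil n/k\rceil)$ and $w=\min(1/B,k/n)$. Then $8\le nw\le k$ and $Bw\ge\min(1,Qk/(4n))$. Take $B$ blocks, the $j$th consisting of the laws $\mathcal N(\mu_j,I\pm\Gamma_j)$ with weights $w/2$, where the $\Gamma_j$ are independent copies of $\Gamma$. Put any remaining weight on one more Gaussian. The two laws of a block have Hellinger affinity $\det(I-\Gamma_j^2)^{1/4}\le e^{-\kappa^2/4}$. With centers far enough apart, $\Lambda R^*(\theta)\le\Lambda Bwe^{-\kappa^2/4}\le Bw/128$.

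By Chebyshev's inequality, a given block contains between $nw/2$ and $2nw$ items with probability at least $1/2$. Condition on the block memberships, and form at least $nw/8$ disjoint pairs in each such block. For a pair $(i,i')$, guess $\zeta_i=\zeta_{i'}$ if $\hat Z_i=\hat Z_{i'}$, and $\zeta_i=-\zeta_{i'}$ otherwise. The other blocks are independent of this one, so the guess is wrong with probability at least $1/4$. When it is wrong, one of the two items is mislabeled under every permutation. The risk averaged over the $\Gamma_j$ is therefore at least $Bw/64$. Subtracting $Bw/128$ proves (ii).

\paragraph{Part (iii)}
Let $\theta_1$ be the single component $\phi$, so that $V_t(\theta_1)=\R$. Put $\lambda=\log(4/t)$ and
\[
b_\pm(x)=(1-t/2)\,\phi(x)\,e^{-\lambda(x\mp1)^2},\qquad I_\pm=\big\{x:|x\mp1|\le\sqrt{t/(4\lambda)}\big\}.
\]
Then $b_++b_-\le(1-t/4)\phi$ everywhere, and $b_\pm\ge(1-3t/4)\phi$ on $I_\pm$. We complete $b_+,b_-$ into a mixture whose density is very close to $\phi$.

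Let $\phi^v,b_\pm^v$ be obtained by lowering each variance by $v$, keeping masses and means. As $v\to0$, the Gaussian-shaped functions $b_\pm^v/\phi^v$ converge uniformly to $b_\pm/\phi$. So we can fix $v>0$, depending only on $t$, such that $\rho=\phi^v-b_+^v-b_-^v$ is positive. With $g_v$ the density of $\mathcal N(0,v)$,
\[
(\phi-b_+-b_-)(x)=\int\rho(y)g_v(x-y)\,dy .
\]
Replace this integral by its Riemann sum on $\omega\mathbb Z$. Each of the three terms of the integrand is a multiple of a Gaussian density in $y$, with a variance $v'$ depending only on $t$. By Poisson summation, its relative error is at most $2\sum_{j\ge1}e^{-2\pi^2j^2v'/\omega^2}$. This is at most $n^{-3}$ for $\omega=c_t/\sqrt{\log n}$, with $c_t\in(0,1)$ small enough. Now discard the grid points with $|y|>3\sqrt{\log n}+1$. As $\rho\le\phi^v$, their total weight is at most $2n^{-3}$.

Adding back $b_\pm$, we obtain a sum $\tilde f$ of at most $C_t\log n$ weighted Gaussian densities, with
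\[
\tilde f\le(1+2n^{-3})\phi,\qquad\|\tilde f-\phi\|_1\le4n^{-3}.
\]
Let $\theta_2$ be its normalization. For large $n$ we have $b_\pm\ge(1-t)\tilde f$ on $I_\pm$. Thus $I_+$ and $I_-$ lie in $V_t(\theta_2)$ and have different Bayes labels. The pair $(\theta_1,\theta_2)$ also shows that Theorem~\ref{th:stab}(ii) is sharp.

Given $\mathbf X$, let $\sigma_1,\sigma_2$ be the optimal permutations and $k=\sigma_1^{-1}(1)$. On at least one of $I_+,I_-$, the Bayes label under $\theta_2$ is not $\sigma_2(k)$. In that interval, an item not labeled $k$ is an error under $\theta_1$. An item labeled $k$ is an error under $\theta_2$ with conditional probability at least $1-t$. The two laws of $\mathbf X$ are within $Cn^{-2}$ in total variation, so
\[
R_{\theta_1}(\Zh;V_t(\theta_1))+R_{\theta_2}(\Zh;V_t(\theta_2))\ge(1-t)\,\E_{\theta_1}\min(N_+,N_-)/n-Cn^{-2}.
\]
The right side tends to $(1-t)\int_{I_+}\phi\ge c\sqrt{t/\log(1/t)}$.

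\paragraph{Part (iv)}
Start from $\frac12\phi(x+\mu)+\frac12\phi(x-\mu)$. Let $\theta_1$ split the right component into two equal halves, and let $\theta_2$ split the left one. The law of $\mathbf X$ is the same under both. If $y$ is the posterior probability of the left group at $x$, then
\[
T(x,\theta_1)+T(x,\theta_2)=2-\max\Big(y,\frac{1-y}2\Big)-\max\Big(\frac y2,1-y\Big)\ge\frac12 .
\]
Since $\FMR_\theta\ge\E_\theta\big[\sum_{i\in S}T(X_i,\theta)/\max(|S|,1)\big]$, adding the two constraints gives $2\alpha\ge\frac12\P_{\theta_1}(S\ne\emptyset)$. For $\mu$ large, $P_{\theta_1}(X\in V_t(\theta_1))\ge0.49$. \qed

\section{Auxiliary results}\label{app:aux}

The following published results are used without proof.

\begin{itemize}
\item[(A)] \emph{Localization} \citep{LS}. Let $g_1,g_2$ be lower semicontinuous integrable functions on $\R^d$ with positive integrals. There are $x_0,x_1\in\R^d$ and an affine function $\ell:[0,1]\to[0,\infty)$ such that $\int_0^1g_i((1-s)x_0+sx_1)\,\ell(s)^{d-1}ds>0$ for $i=1,2$.

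\item[(B)] \emph{Remez inequality} \citep[Section 5.1]{BE}. If a quadratic $u$ on $\R$ satisfies $|u|\le t$ on a fraction $\gamma>0$ of a compact interval $I$, then $\max_I|u|\le t\{2(2/\gamma-1)^2-1\}$.

\item[(C)] \emph{Relative deviations} \citep[Theorem 5.1]{BBL}. Let a class of sets have at most $\mathcal S$ traces on any $2n$ points, let $P_n$ be the empirical measure of $n$ i.i.d.\ draws from $P$, and put $r=2\sqrt{\log(4\mathcal S/\delta)/n}$. With probability at least $1-\delta$, $P(B)-P_n(B)\le r\sqrt{P(B)}$ for all $B$ in the class. The same holds with $P$ and $P_n$ exchanged.

\item[(D)] \emph{Gaussian quadratics}. If $\nu$ is Gaussian and $u\ne0$ is a quadratic, then $\|u\|_{L^k(\nu)}\le k\|u\|_{L^2(\nu)}$ for all integers $k\ge1$ \citep[Chapter 5]{Jan}. Moreover $\nu(|u|\le s)\le C\sqrt{s/\|u\|_{L^2(\nu)}}$ for all $s>0$ \citep[Theorem 8]{CW}.

\item[(E)] \emph{Density estimation} \citep{Ash}. For $\epsilon,\delta\in(0,1/2)$, there is an estimator $\hat g$ using $Qd^2\epsilon^{-2}\,\mathrm{polylog}(Qd/(\epsilon\delta))$ observations such that, for every $\theta\in\Theta_Q$, $\|\hat g-f_\theta\|_1\le\epsilon$ with probability at least $1-\delta$.

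\item[(F)] \emph{Random sign matrices} \citep{FK}. The operator norm of a symmetric $d\times d$ matrix with zero diagonal and independent uniform signs above it, divided by $\sqrt d$, tends to $2$ in probability.
\end{itemize}

\end{document}
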